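\documentclass[12pt,reqno]{article}
\usepackage[a4paper, hmargin=2.5cm, vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{subsection}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}

\title{On the moment summation of quasianalytic Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Denjoy--Carleman classes whose functions can be recovered from their Taylor series by a Borel-type moment method,
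\[
f(x)=\int_0^\infty \Bigl(\sum_{n\ge0}\frac{f^{(n)}(0)}{n!}\,\frac{(xt)^n}{\gamma_n}\Bigr)\dd K(t),
\qquad \gamma_n=\int_0^\infty t^n\dd K(t)\,.
\]
For the Beurling class with a log-convex sequence $M_n/n!$, such a kernel $K$ exists if and only if
\[
\log\frac{M_n}{nM_{n-1}}=O\Bigl(\sum_{k\le n}\frac{M_{k-1}}{M_k}\Bigr)\,.
\]
No regularity or positivity of $K$ is assumed. If the method may be iterated, the $q$-th class of Denjoy requires exactly $q$ steps, and for some quasianalytic classes no finite number of steps suffices.
\end{abstract}

\section{Introduction and main results}

\subsection{Moment summation.}
This work concerns the summation of divergent Taylor series of smooth functions by means of a sequence of moments. By a \emph{kernel} we mean a complex measure $K$ on $[0,\infty)$, of finite variation on bounded sets, whose moments
\[
\gamma_n=\int_0^\infty t^n\dd K(t),\qquad n\ge0,
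\]
exist and do not vanish. Integrals over $[0,\infty)$ are limits of Lebesgue integrals over $[0,T]$, so they need not converge absolutely.

Throughout, $I$ is an open interval containing the origin, and functions are complex-valued. For $f\in C^\infty(I)$, put $\widehat f(n)=f^{(n)}(0)/n!$ and form the \emph{Borel transform}
\begin{equation}\label{eq:Borel}
F(t)=\sum_{n\ge0}\frac{\widehat f(n)}{\gamma_n}\,t^n .
\end{equation}
The Taylor series of $f$ is \emph{$K$-summable} at a point $x\ne0$ if \eqref{eq:Borel} converges near the origin, $F$ continues analytically along the ray $x\mathbb R_+$, and the integral
\begin{equation}\label{eq:Laplace}
\int_0^\infty F(xt)\dd K(t)
\end{equation}
exists. Positive kernels give the moment methods of Hardy's book~\cite{Hardy}, and $\dd K=e^{-t}\dd t$ gives Borel's method. The Borel transform of the geometric series is the function
\[
E(z)=\sum_{n\ge0}\frac{z^n}{\gamma_n}\,.
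\]

\subsection{Weights and classes.}
We work in the usual setting of Denjoy--Carleman classes~\cite{Thilliez}.

\begin{definition}
A \emph{weight} is a sequence $M_n=n!\,m_n$, where $m_0=1$, $m_n=\ell_1\cdots\ell_n$, and
\[
1\le\ell_1\le\ell_2\le\dots,\qquad \ell_n\to\infty .
\]
\end{definition}

For a compact interval $J$ and $\e>0$, put
\[
\|f\|_{J,\e}=\sup_{n\ge0}\,\max_J\frac{|f^{(n)}|}{\e^nM_n}\,.
\]
The \emph{Beurling class} $C_0(M;I)$ consists of the functions for which this is finite for all $J\subset I$ and all $\e$. In the \emph{Carleman class} $C(M;I)$ it has to be finite for each $J\subset I$ and some $\e=\e(J)$. By the Denjoy--Carleman theorem, these classes are quasianalytic exactly when
\[
S(n)=\sum_{k=1}^n\frac{M_{k-1}}{M_k}=\sum_{k=1}^n\frac1{k\ell_k}\to\infty .
\]

\subsection{The summation problem.}
A function of a quasianalytic class is determined by its Taylor coefficients. The problem of recovering it from them goes back to Borel and Hadamard. Carleman~\cite{Carleman} showed that this can always be done by some summation matrix, and other procedures were found by Bang~\cite{Bang} and Badalyan~\cite{Badalyan}. In 1936, Beurling~\cite{Beurling} discovered that for $\ell_n\asymp\log n$ a moment method is enough.

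To carry Beurling's approach further, Kiro and Sodin~\cite{KS} found the asymptotics of $K$ and $E$ when the moments are interpolated by a sufficiently regular analytic function. Using them, Kiro~\cite{Kiro1} proved that the method with $\gamma_n\approx m_n$ works for smooth, slowly varying weights with $\ell_n=O(\log n)$. He also found that the estimate behind this method breaks down for faster weights. For a range of those, he recovered $f$ from a splitting $f=f_++f_-$, which is constructed from the function and not from its Taylor series. In~\cite{Kiro2}, again for regular kernels, he described the images of classes of smooth functions under \eqref{eq:Laplace} and studied when a given method applies to a given class.

These results concern kernels with regular asymptotics. We ask for which classes there is any kernel at all.

\subsection{The criterion.}
The answer is a quantitative form of the Denjoy--Carleman condition.

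\begin{theorem}\label{thm1}
For every weight $M$ and every $I$, the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There are a kernel $K$ and a point $x\in I\setminus\{0\}$ at which the Taylor series of every $f\in C_0(M;I)$ is $K$-summable, to whatever value.
\item[{\rm(b)}] There is a positive kernel $K$ such that, for every $f\in C_0(M;I)$, the Borel transform is entire and \eqref{eq:Laplace} converges absolutely to $f(x)$ for all $x\in I$.
\item[{\rm(c)}] $\log\ell_n=O(S(n))$ as $n\to\infty$.
\end{itemize}
If $I$ is bounded, the same holds for the Carleman class $C(M;I)$, with $O$ replaced by $o$ in {\rm(c)}.
\end{theorem}

When (c) fails, it does not help to let a positive kernel depend on the function.

\begin{theorem}\label{thm2}
Suppose that $S(n)\to\infty$ and that {\rm(c)} fails. Then there is a function $f\in C_0(M;(-2,2))$ such that, for every positive kernel $K$, the Taylor series of $f$ fails to be $K$-summable at one of the points $\pm1$.
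\end{theorem}

\subsection{Iterated methods.}
Following the idea of \'Ecalle's accelerations~\cite{Ecalle}, see also~\cite{Kiro2}, one may sum in several steps. Let $K_1,\dots,K_q$ be kernels with moments $\gamma_{1,n},\dots,\gamma_{q,n}$. This \emph{$q$-step method} sums the Taylor series of $f$ at $x\neq0$ if
\[
F_q(t)=\sum_{n\ge0}\frac{\widehat f(n)\,t^n}{\gamma_{1,n}\cdots\gamma_{q,n}}
\]
converges near the origin and continues analytically along $x\mathbb R_+$, and the integrals
\[
F_{p-1}(y)=\int_0^\infty F_p(yt)\dd K_p(t)
\]
exist for all $y\in x\mathbb R_+$ when $p=q,\dots,2$, and for $y=x$ when $p=1$. The sum is $F_0(x)$.

Write $\log_j$ for the $j$-th iterated logarithm. The $q$-th \emph{Denjoy weight} $M^{(q)}$ is given by
\[
\ell^{(q)}_n=\log n\,\log_2n\cdots\log_qn,
\]
where factors that are undefined or less than $1$ are replaced by $1$.

\begin{theorem}\label{thm3}
Let $M$ be a weight and $q\ge1$.

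\smallskip\noindent{\rm1.} If $\ell_n=O(\ell_n^{(q)})$, then a $q$-step method with positive kernels sums the Taylor series of every $f\in C_0(M;I)$ to $f$ on the whole of $I$.

\smallskip\noindent{\rm2.} If $\ell_n/\ell_n^{(q)}\to\infty$ and $x\in I\setminus\{0\}$, then no $q$-step method sums the Taylor series of all $f\in C_0(M;I)$ at $x$.
\end{theorem}

The first part is close in spirit to \cite{Ecalle,Kiro2}, and the main point is the second. For $q\ge2$, we leave undecided the weights for which $\ell_n/\ell_n^{(q)}$ is unbounded but does not tend to infinity.

\subsection{Examples.}

\subsubsection{} Suppose that $\ell_n/\log n$ has a limit in $[0,\infty]$. The Beurling class admits a moment method exactly when this limit is finite. The Carleman class on a bounded interval admits one exactly when the limit is zero. So, among such weights, Beurling's class of 1936 is the largest possible one.

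\subsubsection{} The class $C_0(M^{(q)};I)$ can be summed in $q$ steps and not in fewer. Now let $\ell_n=\ell_n^{(q)}$ for $n_q\le n<n_{q+1}$, where $n_q$ grows so fast that $S(n)\to\infty$. This quasianalytic class cannot be summed in any finite number of steps.

\subsubsection{} Irregular weights that satisfy (c) may be much larger than $\log n$ along a subsequence. In Appendix~A we use them to produce a power series which two positive moment methods sum, on all of $\mathbb R$, to different functions.

\subsection{The kernel and the obstruction.}\label{sec:kernel}
Put $\mu_k=M_k/M_{k-1}=k\ell_k$. For $a>0$, let
\[
G(s)=\prod_{k\ge1}\Bigl(1+\frac{as}{\mu_k}\Bigr)e^{-as/\mu_k}.
\]
Let $X_k$ be independent standard exponential random variables. The series $Y=a\sum_k(1-X_k)/\mu_k$ converges almost surely, and we denote by $K^a$ the law of $e^Y$. Its moments are
\[
\gamma_n=1/G(n).
\]
Indeed, for a partial sum $Y_N$ the expectation of $e^{nY_N}$ is the corresponding partial product, and the bound $\mathbb E\,e^{2nY_N}\le1/G(2n)$ justifies the passage to the limit. This is the kernel used in (b). After the substitution $t=e^u$, it is a kernel of the type studied by Schoenberg and by Hirschman and Widder~\cite{HW}. For $\ell_k\equiv1$ and $a=1$ it would be a dilate of Borel's kernel.

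The necessity of (c) has the following source. As long as $S(N)-S(n)$ is small, the power $x^n$ can be cancelled, up to a very small error in the norms of the class, by powers higher than $2N$. So a method that sums the class must take in the $n$-th and the $N$-th terms at comparable values of $t$. This forces $|\gamma_n|^{1/n}\le e^{CS(n)}$. On the other hand, convergence of the Borel transforms requires $|\gamma_n|\ge c^nm_n$.

\section{Preliminaries}

The letters $c$ and $C$ stand for positive constants whose values may change from one occurrence to the next.

\subsection{The function $H$ and smaller weights.}\label{sec:H}
Clearly,
\begin{equation}\label{eq:basic}
m_n\le\ell_n^n\le m_{2n},\qquad m_jm_k\le m_{j+k},\qquad S(2n)\le S(n)+1 .
\end{equation}
For $\delta>0$, put
\[
H(\delta)=\sup_{n\ge0}\frac1{\delta^nm_n}=\prod_{k\ge1}\max\Bigl(1,\frac1{\delta\ell_k}\Bigr).
\]
This function is non-increasing, and
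\begin{align}
H(\delta)/\delta&\le H(\delta/C_0)\qquad\text{if }\ell_n\le C_0^n\text{ for all }n,\label{eq:H1}\\
H(\delta)^2&\le H(\delta/C_0)\qquad\text{if }\ell_{2n}\le C_0\ell_n\text{ for all }n.\label{eq:H2}
\end{align}
These follow from $m_{n+1}\le C_0^{n+1}m_n$ and $m_{2n}\le C_0^{2n}m_n^2$, respectively.

Let $e_n\downarrow0$ with $\ell_n^{-1/2}\le e_n\le1$. Then $\widetilde\ell_n=\max_{k\le n}e_k\ell_k$ defines a weight $\widetilde M$ with $e_n\ell_n\le\widetilde\ell_n=o(\ell_n)$. Hence $C(\widetilde M;I)\subset C_0(M;I)$ and, for every $\e>0$,
\begin{equation}\label{eq:tilde}
\widetilde m_n\ge e_n^nm_n,\qquad S(n)\le\widetilde S(n)\le S(n)/e_n,\qquad \widetilde H(\delta)\ge c_\e H(\e\delta).
\end{equation}

\subsection{Functions with large Taylor coefficients.}
We use a construction due to Bang~\cite{Bang}.

\begin{lemma}\label{lem:large}
{\rm1.} There is a real $g\in C(M;\mathbb R)$ with $|\widehat g(n)|\ge2^{-n}m_n$ for $n\ge1$.

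\noindent{\rm2.} Let $\gamma_n$ be non-zero numbers. If \eqref{eq:Borel} converges near the origin for every $f\in C_0(M;\mathbb R)$, then $|\gamma_n|\ge c^nm_n$ for $n\ge1$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:large}}:
Put $g_k(x)=2^{-k}M_k\mu_k^{-k}(\cos\mu_kx+\sin\mu_kx)$. Since $\mu_k$ increases, $M_k\mu_k^{n-k}\le M_n$, and so $|g_k^{(n)}|\le2^{1-k}M_n$. The sign of $g_k^{(n)}(0)$ depends only on $n$, and $|g_k^{(k)}(0)|=2^{-k}M_k$. Thus $g=\sum_{k\ge1}g_k$ has the first property.

If the second conclusion is false, then $|\gamma_{k_j}|\le j^{-2k_j}m_{k_j}$ for some $k_1<k_2<\dots$. The function $f(x)=\sum_jg_{k_j}(x/j)$ belongs to $C_0(M;\mathbb R)$, because its terms are entire and the $n$-th derivative of the sum over $j\ge j_0$ is at most $2j_0^{-n}M_n$. Since $|\widehat f(k_j)|\ge(2j)^{-k_j}m_{k_j}$, its Borel transform diverges. \hfill$\Box$

\subsection{Representation by Cauchy kernels.}
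The next lemma is a version of Dyn'kin's pseudoanalytic extension~\cite{Dynkin}. We write $\zeta=\xi+\ii\eta$.

\begin{lemma}\label{lem:Cauchy}
Suppose that $\ell_n\le C_0^n$, $f\in C_0(M;I)$ and $x\in I$. There is a finite, compactly supported, absolutely continuous measure $\nu=\nu_1+\nu_2$ on $\mathbb C$ such that
\[
f(x)=\int\frac{\dd\nu(\zeta)}{1-x/\zeta},\qquad \widehat f(n)=\int\zeta^{-n}\dd\nu(\zeta),
\]
the support of $\nu_2$ is disjoint from the segment $[0,x]$, and
\begin{equation}\label{eq:nu}
\int|\eta|^{-j}H(\e|\eta|)\dd|\nu_1|(\zeta)<\infty\qquad\text{for all }\e>0,\ j\ge0 .
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:Cauchy}}:
Let $J\subset I$ be a compact interval containing $[0,x]$ in its interior. Since $f'$ also belongs to $C_0(M;I)$, we can choose $e_n$ as in Section~\ref{sec:H} so that $|f^{(n)}|+|f^{(n+1)}|\le Ce_n^nM_n\le C\widetilde M_n$ on $J$. Take a smooth function $\ph$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. With $\widetilde\ell_0=1$, put
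\[
\ph_n(\eta)=\ph(\widetilde\ell_n\eta),\qquad u(\zeta)=\sum_{n\ge0}f^{(n)}(\xi)\frac{(\ii\eta)^n}{n!}\ph_n(\eta),\qquad \xi\in J .
\]
We have $|\ph_n'|\le C/|\eta|$ and, for $n\ge1$, $\widetilde m_n|\eta|^{n-1}\le C2^{-n}$ on the support of $\ph_n$. Hence $u$ is a $C^1$ extension of $f$, and
\[
2\bar\partial u=\sum_{n\ge0}\frac{(\ii\eta)^n}{n!}\Bigl[f^{(n+1)}(\xi)(\ph_n-\ph_{n+1})+\ii f^{(n)}(\xi)\ph_n'\Bigr].
\]
The $n$-th term vanishes unless $\widetilde\ell_n|\eta|\le\frac12$ and $\widetilde\ell_{n+1}|\eta|\ge\frac14$. In that range, $(2|\eta|)^n\widetilde m_n\le(4|\eta|)^j\widetilde m_j$ for all $j\ge0$. Therefore, by \eqref{eq:tilde},
\[
|\bar\partial u|\le\frac C{|\eta|\,\widetilde H(4|\eta|)}\le\frac{C_\e}{|\eta|\,H(\e|\eta|)}\qquad\text{for every }\e>0 .
\]
Let $\theta$ be smooth, compactly supported in the interior of $J\times\mathbb R$, and equal to $1$ near $[0,x]$. Let $\nu_1$ and $\nu_2$ have the densities $-\theta\bar\partial u/(\pi\zeta)$ and $-u\bar\partial\theta/(\pi\zeta)$. Then \eqref{eq:nu} follows from \eqref{eq:H1}. The Cauchy--Green formula gives $f(y)=\int(1-y/\zeta)^{-1}\dd\nu$ for real $y$ near $[0,x]$, and \eqref{eq:nu} permits differentiation under the integral sign. \hfill$\Box$

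\subsection{Estimate of the function $E$.}

\begin{lemma}\label{lem:E}
Suppose that $S(n)\to\infty$ and $K=K^a$. Then $\gamma_n\ge c^ne^{anS(n)}$, so $E$ is entire. For $n\ge0$ and $\psi=|\arg z|\in(0,\pi]$,
\begin{equation}\label{eq:E}
|E^{(n)}(z)|\le C^{n+1}\,n!\,e^{-anS(n)}\,\psi^{-n-1}H(c\psi).
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:E}}:
Put $\beta=1/(2+2a)$. For real $v\ge-\beta$, each factor of $G(v)$ lies in $(0,1]$, and $G$ decreases on $[0,\infty)$. Keeping only the first $n\ge1$ factors, we get
\begin{equation}\label{eq:Greal}
G(v)\le e^{-a(n-1)S(n)}\prod_{k\le n}\Bigl(1+\frac{an}k\Bigr)\le C^ne^{-anS(n)},\qquad n-1\le v\le n .
\end{equation}
This proves the first assertion.

For $v\ge-\beta$ we have $\mu_k+av\ge\mu_k/2$. So, by the product formula for $\sinh$, for every $\delta>0$,
\begin{equation}\label{eq:Gcomplex}
\frac{|G(v+\ii\tau)|}{G(v)}\le\prod_k\Bigl(1+\frac{4a^2\tau^2}{k^2\ell_k^2}\Bigr)^{1/2}
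\le H(\delta)\prod_k\Bigl(1+\frac{4a^2\delta^2\tau^2}{k^2}\Bigr)^{1/2}\le H(\delta)e^{\pi a\delta|\tau|}.
\end{equation}
We now apply Lindel\"of's summation by residues~\cite{Lindelof}:
\[
\frac{E^{(n)}(z)}{n!}=\sum_{j\ge0}\binom{n+j}nG(n+j)z^j
=-\frac1{2\ii}\int_{-\beta-\ii\infty}^{-\beta+\ii\infty}\binom{n+s}nG(n+s)\frac{(-z)^s}{\sin\pi s}\dd s .
\]
For $|z|<1$, $z\notin[0,1)$, this is obtained by moving the contour to the right, which is allowed by \eqref{eq:Gcomplex} with small $\delta$. By analyticity it holds in $\mathbb C\setminus[0,\infty)$.

If $|z|\le\frac12$, the series is at most $2^{n+1}G(n)$, and \eqref{eq:E} follows from \eqref{eq:Greal}. If $|z|\ge\frac12$, then for $s=-\beta+\ii\tau$,
\[
\Bigl|\frac{(-z)^s}{\sin\pi s}\Bigr|\le Ce^{-\psi|\tau|},\qquad
\Bigl|\binom{n+s}n\Bigr|\le\frac{(n+|\tau|)^n}{n!}\le\Bigl(\frac{4e}\psi\Bigr)^ne^{\psi|\tau|/4}.
\]
We use \eqref{eq:Gcomplex} with $v=n-\beta$ and $\delta=\psi/(4\pi a)$, then \eqref{eq:Greal}, and integrate the remaining factor $e^{-\psi|\tau|/2}$. \hfill$\Box$

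\subsection{Test polynomials.}
All our negative results rest on the following lemma. It combines the standard cut-off functions \cite[\S1.3]{Hormander} with Bernstein polynomials.

\begin{lemma}\label{lem:test}
Let $0<\sigma\le10^{-3}$ and $1600\le n\le N$. Suppose that $\ell_k\ge\sigma^{-9}$ for $k\ge\sqrt n$, and that $S(N)-S(n)\le\sigma^9$. Then there is a real polynomial
\[
P(x)=\Bigl(\frac x\sigma\Bigr)^n+\sum_{2N<k\le\sigma^{-9}N}p_kx^k,\qquad|p_k|\le\sigma^{-5k},
\]
which is even or odd together with $n$ and satisfies
\[
|P^{(j)}(x)|\le2^{-n}\sigma^jM_j,\qquad|x|\le1/\sigma,\quad j\ge0 .
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:test}}:
Put $\delta=\sigma^8$, $r=\lfloor n/2\rfloor$ and $D=\lceil N/\delta\rceil$. Then
\[
S(D)-S(r)\le\sigma^9\Bigl(\log\frac nr+1+\log\frac DN\Bigr)\le\sigma^9\Bigl(3+8\log\frac1\sigma\Bigr)\le\delta .
\]
Let $a_k=\delta/r$ for $k\le r$, and $a_k=1/\mu_k$ for $r<k\le D$. Let $\chi$ be the convolution of the indicator of $[-3\delta,3\delta]$ with the uniform probability densities on $[-a_k,a_k]$, $1\le k\le D$. Since $\sum a_k\le2\delta$, it equals $1$ on $[-\delta,\delta]$ and vanishes outside $[-5\delta,5\delta]$. With $B=e^rH(\delta)$, we have $(r/\delta)^j\le BM_j$ for all $j$. Therefore
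\[
\|\chi^{(j)}\|_\infty\le(a_1\cdots a_j)^{-1}\le BM_j,\qquad j\le D .
\]
Next, the polynomial
\[
\omega(y)=\binom{Dy}r\Big/\binom Dr=\prod_{i=0}^{r-1}\frac{y-i/D}{1-i/D}
\]
satisfies $|\omega^{(j)}|\le(10\delta)^r(r/\delta)^j\le(10\delta)^rBM_j$ on $[0,5\delta]$. Put $\ph=\chi\omega$. By the Leibniz formula and \eqref{eq:basic}, on $[0,1]$ we have $|\ph|\le1$ and
\[
|\ph^{(j)}|\le A\,2^jM_j\quad(j\le D),\qquad\text{where }A=(10\delta)^rB^2 .
\]

Let $Q$ be the Bernstein polynomial of $\ph$ of degree $D$, and let $\Delta$ be the forward difference with step $1/D$. For $j\le D$,
\[
Q^{(j)}(y)=\frac{D!}{(D-j)!}\sum_{i=0}^{D-j}\Delta^j\ph\Bigl(\frac iD\Bigr)\binom{D-j}iy^i(1-y)^{D-j-i}.
\]
Hence $|Q^{(j)}|\le A2^jM_j$ on $[0,1]$ for all $j\ge0$, and $\widehat Q(k)=\binom Dk\Delta^k\ph(0)$. The functions $\ph$ and $\omega$ agree on $[0,N/D]$, so
\[
Q(y)=y^r+\sum_{N<k\le D}\widehat Q(k)y^k,\qquad|\widehat Q(k)|\le(2eD/k)^k\le(16/\delta)^k .
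\]

Put $R(u)=u^{n-2r}Q(u^2)$. For $|u|\le1$, the coefficient of $t^j$ in
\[
Q\bigl((u+t)^2\bigr)=\sum_i\frac{Q^{(i)}(u^2)}{i!}\,t^i(2u+t)^i
\]
is at most $Am_j\sum_{i\le j}6^i\le A7^jm_j$ in modulus. Since $n-2r\in\{0,1\}$, we get $|R^{(j)}|\le A8^jM_j$ on $[-1,1]$.

We take $P(x)=\sigma^{-3n}R(\sigma^2x)$. Its lowest term is $(x/\sigma)^n$. The other terms have degrees $2N<k\le2D+1\le\sigma^{-9}N$ and coefficients at most $\sigma^{2k-3n}(16/\delta)^{k/2}\le\sigma^{-5k}$ in modulus. For $|x|\le1/\sigma$, we have $|P^{(j)}(x)|\le\sigma^{-3n}A\sigma^jM_j$. Finally, $H(\delta)\le\delta^{-\sqrt n}$ and $10e^2\delta\le(9\sigma^4)^2$, whence
\[
\sigma^{-3n}A\le9^n\sigma^{n-4-16\sqrt n}\le(9\sqrt\sigma)^n\le2^{-n}.
\]
This completes the proof. \hfill$\Box$

\subsection{Truncated moments.}
Let $K$ be an arbitrary kernel. Put
\[
\gamma_n(T)=\int_{[0,T]}t^n\dd K(t),\qquad\Gamma_n=\sup_{T\ge0}|\gamma_n(T)|,\qquad T_n=\min\bigl\{T\colon|\gamma_n(T)|\ge\tfrac12\Gamma_n\bigr\}.
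\]
Then $|\gamma_n|\le\Gamma_n<\infty$. The minimum exists by right continuity, and $T_n>0$ for $n\ge1$.

For $j<k$ and $0<T<T'$, integration by parts gives
\[
|\gamma_k(T)|\le2T^{k-j}\Gamma_j,\qquad|\gamma_j(T')-\gamma_j(T)|\le2T^{j-k}\Gamma_k .
\]
The first inequality with $j=0$ yields
\begin{equation}\label{eq:gammaT}
|\gamma_n|\le2|\gamma_n(T_n)|\le4\Gamma_0T_n^n .
\end{equation}
In the second one, let $T<T_j$, take the supremum over $T'$, and let $T\uparrow T_j$. We get $\Gamma_j\le4T_j^{j-k}\Gamma_k$. Together with the first inequality, this gives
\begin{equation}\label{eq:trunc}
|\gamma_k(T)|\le8\,(T/T_j)^{k-j}\,\Gamma_k,\qquad1\le j<k,\quad T>0 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $0<\sigma\le10^{-3}$ and $1\le n\le N$. Suppose that the numbers $b_k$ satisfy $|b_n|\Gamma_n\ge\sigma^{-n/2}$, $|b_k|\Gamma_k\le\sigma^{-6k}$ for $k>2N$, and
\[
\Bigl|b_n\gamma_n(T_n)+\sum_{k>2N}b_k\gamma_k(T_n)\Bigr|\le2^n .
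\]
Then $T_N\le\sigma^{-14}T_n$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:step}}:
Otherwise, \eqref{eq:trunc} with $j=N$ gives $|b_k\gamma_k(T_n)|\le8\sigma^{7k}\sigma^{-6k}$ for $k>2N$. The sum over these $k$ is then less than $1$ in modulus, while $|b_n\gamma_n(T_n)|\ge\frac12\sigma^{-n/2}>2^n+1$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm1}}

Clearly, (b) implies (a). We first prove that (c) implies (b), and then that (a) implies (c).

\subsection{The inversion formula.}
The second case of the next lemma, in which the Borel transform may diverge, will be used for Theorem~\ref{thm3}.

\begin{lemma}\label{lem:inversion}
Suppose that $S(n)\to\infty$, $K=K^a$ and $f\in C_0(M;I)$. Assume that either
\begin{itemize}
\item[{\rm(i)}] $\log\ell_n\le aS(n)+O(1)$, or
\item[{\rm(ii)}] $\ell_{2n}=O(\ell_n)$.
\end{itemize}
Then there is $F\in C^\infty(\mathbb R)$ with $\widehat F(n)=\widehat f(n)/\gamma_n$ such that \eqref{eq:Laplace} converges absolutely to $f(x)$ for all $x\in I$. In case {\rm(i)}, $F$ is entire. In case {\rm(ii)}, $F\in C_0(M';\mathbb R)$ for every weight $M'$ with $m_n\le C^nm'_ne^{anS(n)}$.
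\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:inversion}}:
In both cases $\ell_n$ grows at most polynomially. Fix $x\in I\setminus\{0\}$, take $\nu$ from Lemma~\ref{lem:Cauchy}, and put
\[
F(t)=\int E(t/\zeta)\dd\nu(\zeta),\qquad t\in\mathbb R .
\]
The contribution of $\nu_2$ is an entire function. For real $t\ne0$ we have $|\arg(t/\zeta)|\ge|\eta|/|\zeta|$. So, by \eqref{eq:E}, for non-real $\zeta$ in the support of $\nu_1$ and all real $t$,
\begin{equation}\label{eq:Ezeta}
|\zeta^{-n}E^{(n)}(t/\zeta)|\le C^{n+1}n!\,e^{-anS(n)}|\eta|^{-n-1}H(c|\eta|).
\end{equation}
By \eqref{eq:nu}, $F$ is smooth and $\widehat F(n)=\widehat f(n)/\gamma_n$.

For $|z|<1$, positivity of $K$ gives $\int|E(tz)|\dd K(t)\le(1-|z|)^{-1}$ and
\begin{equation}\label{eq:geom}
\int_0^\infty E(tz)\dd K(t)=\frac1{1-z}\,.
\end{equation}
By \eqref{eq:E}, $\int|E(tz)|\dd K(t)$ is also locally bounded off $[0,\infty)$. Hence it is locally bounded in $\mathbb C\setminus[1,\infty)$, and \eqref{eq:geom} holds there by analyticity. On the support of $\nu_2$, the point $x/\zeta$ stays in a compact subset of this domain. Together with \eqref{eq:Ezeta} for $n=0$, this shows that $\iint|E(xt/\zeta)|\dd K\dd|\nu|<\infty$. By Fubini's theorem,
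\[
\int_0^\infty F(xt)\dd K(t)=\int\frac{\dd\nu(\zeta)}{1-x/\zeta}=f(x).
\]

In case (i), \eqref{eq:basic} and Lemma~\ref{lem:E} give $\gamma_n\ge c^nm_n$. Hence $|E(t/\zeta)|\le2H(c|\eta|/(2|t|))$ for complex $t\neq0$, and $F$ is entire by \eqref{eq:nu}.

In case (ii), we insert $|\eta|^{-n}\le\e^nm_nH(\e|\eta|)$ into \eqref{eq:Ezeta}. By \eqref{eq:H2} and \eqref{eq:nu}, the function $|\eta|^{-1}H(\e|\eta|)H(c|\eta|)$ is $|\nu_1|$-integrable. So the contribution of $\nu_1$ to $F^{(n)}$ is at most $C_\e(C\e)^nM'_n$, with $C$ independent of $\e$. Thus $F\in C_0(M';\mathbb R)$, and in particular $F\in C_0(M;\mathbb R)$.

In both cases $F$ is determined by its Taylor series, so it does not depend on $x$. For $x=0$ the formula is trivial. \hfill$\Box$

\subsection{Sufficiency.}
If (c) holds, then $S(n)\to\infty$, and case (i) of Lemma~\ref{lem:inversion} applies with a large $a$. This gives (b).

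Suppose now that $\log\ell_n=o(S(n))$. Choose $\kappa_n\uparrow\infty$ with $1\le\kappa_n\le\ell_n$ and $\kappa_n\log\ell_n=O(S(n))$. The weight $M'$ with $\ell'_n=\kappa_n\ell_n$ satisfies (c), because $S'(n)\ge S(n)/\kappa_n$. Since $C(M;I)\subset C_0(M';I)$, we get (b) for the Carleman class.

\subsection{Equicontinuity.}
We state this step for iterated methods. Let $X$ be either the Fr\'echet space $C_0(M;I)$ or, for bounded $I$, the Banach space with the norm $\sup_n\sup_I|f^{(n)}|/M_n$.

\begin{lemma}\label{lem:BS}
Suppose that a $q$-step method sums the Taylor series of every $f\in X$ at $x$. Let $1\le p\le q$ and $c_k=x^k/(\gamma_{1,k}\cdots\gamma_{p,k})$. Then there are $B,b,\e>0$ such that the truncated moments of $K=K_p$ satisfy
\begin{equation}\label{eq:BS}
\Bigl|\sum_k\widehat P(k)\,c_k\,\gamma_k(T)\Bigr|\le B\|P\|_{[-b,b],\e}
\end{equation}
for all polynomials $P$ and all $T$. In the Banach case one can take $\e=1$ and $b=\sup_{y\in I}|y|$.
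\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:BS}}:
Let $y\in x\mathbb R_+$. Lindel\"of's theorem \cite{Lindelof,Hardy} says that if a power series continues analytically along the segment $[0,y]$, then the factors $n^{-\delta n}$, $\delta\downarrow0$, sum it at $y$ to the value of the continuation. Thus
\[
F_q(y)=\lim_{\delta\downarrow0}\sum_{n\ge0}n^{-\delta n}\widehat F_q(n)y^n .
\]
By the Banach--Steinhaus theorem, applied twice, $F_q(y)$ is a continuous linear functional of $f\in X$.

Suppose that the same is known for $F_p(y)$ for all $y$ on the ray. The map $f\mapsto F_p(y\,\cdot)$ from $X$ to $L^1([0,T],|K_p|)$ has a closed graph, so the functionals
\[
f\mapsto\int_{[0,T]}F_p(yt)\dd K_p(t)
\]
are continuous. For those $y$ at which $F_{p-1}$ is defined, they are bounded in $T$ for each $f$. Hence they are equicontinuous, and their limit $F_{p-1}(y)$ is continuous. By descending induction, we get equicontinuity at $y=x$ for every $p$. For a polynomial $f=P$ we have $F_p(xt)=\sum\widehat P(k)c_kt^k$, and \eqref{eq:BS} follows. \hfill$\Box$

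\subsection{Upper bound for the moments.}

\begin{lemma}\label{lem:speed}
Suppose that a kernel $K$ and numbers $c_k$ satisfy \eqref{eq:BS}. Let $\sigma_n$ be a positive non-increasing sequence such that, for large $n$,
\[
\sigma_n\le\min\Bigl(10^{-3},\,\e,\,\frac1{b+2}\Bigr),\qquad
\sigma_n^{-9}\le\min\Bigl(\frac n2,\,\ell_{\lceil\sqrt n\rceil}\Bigr),\qquad
|c_n\gamma_n|\ge\sigma_n^{n/2}.
\]
Then
\[
\frac1n\log|\gamma_n|\le\sigma_n^{-10}\bigl(S(n)+1\bigr)+O(1).
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:speed}}:
For $P(y)=y^k$, inequality \eqref{eq:BS} gives $|c_k|\Gamma_k\le BH(\e)(b+1)^k$, which is at most $(b+2)^k$ for large $k$. Let $n\ge n_0$, with $n_0$ large, and let $n'\ge n$ satisfy $S(n')-S(n)\le\sigma_n^9$. Apply \eqref{eq:BS} to the polynomial of Lemma~\ref{lem:test} with $\sigma=\sigma_n$ and $N=n'$. The right-hand side is at most $B2^{-n}$. So Lemma~\ref{lem:step} applies with $b_k=\widehat P(k)c_k$, and
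\[
T_{n'}\le\sigma_n^{-14}T_n .
\]

Given $N>n_0$, we go from $n_0$ to $N$ by such steps, each time choosing the largest admissible $n'\le N$. Beyond $n$, the terms of the sum $S$ are at most $1/n\le\sigma_n^9/2$. So each step except the last one increases $S$ by at least $\sigma_N^9/2$, and there are at most $2\sigma_N^{-9}S(N)+1$ steps. Since $28\log(1/\sigma)\le1/\sigma$ for $\sigma\le10^{-3}$,
\[
\log T_N\le\log T_{n_0}+\sigma_N^{-10}\bigl(S(N)+1\bigr).
\]
It remains to use \eqref{eq:gammaT}. \hfill$\Box$

\subsection{Necessity.}\label{sec:nec}
Assume (a). By Lemma~\ref{lem:BS} with $q=1$, inequality \eqref{eq:BS} holds with $c_n\gamma_n=x^n$. We apply Lemma~\ref{lem:speed} with the constant sequence
\[
\sigma=\min\bigl(10^{-3},\,\e,\,(b+2)^{-1},\,x^2\bigr).
\]
Together with \eqref{eq:basic} and Lemma~\ref{lem:large}, it gives
\[
\log\ell_n\le\frac1n\log m_{2n}\le\frac1n\log|\gamma_{2n}|+O(1)\le2\sigma^{-10}S(n)+O(1),
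\]
which is (c).

Now assume (a) for $C(M;I)$ with bounded $I$. Then (c) holds, and so $S(n)\to\infty$. For every $A\ge1$, the class $C(M;I)$ contains the Banach space of the weight $A^nM_n$. For this weight $S$ is replaced by $S/A$, while $\sigma$ does not depend on $A$. Hence $\limsup_n\,(\log\ell_n)/S(n)\le2\sigma^{-10}/A$. Letting $A\to\infty$, we complete the proof of Theorem~\ref{thm1}. \hfill$\Box$

\section{Proof of Theorem~\ref{thm2}}

Choose $e_n$ in Section~\ref{sec:H} tending to zero so slowly that $e_n(\log\ell_n)/S(n)$ is still unbounded. Since $\widetilde\ell_n\ge\ell_n^{1/2}$, it follows from \eqref{eq:tilde} that $\widetilde M$ also satisfies the assumptions of the theorem. Replacing $M$ by $\widetilde M$, it is enough to find $f$ in the Carleman class $C(M;(-2,2))$.

\subsection{Construction of the function.}
Let $\sigma=10^{-3}$. Starting with a large $n_0$, choose integers $n_j\equiv j\pmod2$ with
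\[
\tfrac12\sigma^9\le S(n_{j+1})-S(n_j)\le\sigma^9 .
\]
Then $\log(n_{j+1}/n_j)\ge\frac12\sigma^9\ell_{n_j}$. So $n_{j+1}/n_j\to\infty$, and we may assume that $n_{j+1}>\sigma^{-9}n_j$ for all $j$. Let $P_j$ be the polynomial of Lemma~\ref{lem:test} with $n=n_j$ and $N=n_{j+1}$, and let $g$ be the function of Lemma~\ref{lem:large}. We put
\[
h=\sum_{j\ge0}P_j,\qquad f=h+\ii g .
\]
Both $h$ and $g$ are real and belong to $C(M;(-2,2))$.

The polynomials $P_j$ of equal parity occupy disjoint ranges of degrees. Hence $|\widehat h(k)|\le\sigma^{-5k}$ for all $k$, and $\widehat h(n_j)=\sigma^{-n_j}$. Moreover, if $k\equiv j\pmod 2$ and $\widehat h(k)\ne0$, then
\begin{equation}\label{eq:ranges}
k\le\sigma^{-9}n_{j-1}=o(n_j),\qquad\text{or}\qquad k=n_j,\qquad\text{or}\qquad k>2n_{j+1}.
\end{equation}

\subsection{No positive kernel sums it.}
Suppose that $K$ is positive and that the Taylor series of $f$ is $K$-summable at both points $\pm1$. Since $|\widehat f(n)|\ge2^{-n}m_n$, we have $\gamma_n\ge c^nm_n$ for $n\ge1$. So the Borel transform of $h$ is entire. It coincides with $\re F$ near the origin on $\mathbb R$, and hence on all of $\mathbb R$. Taking real parts of the truncated integrals at $1$ and $-1$, and then their sum and difference, we see that both sums
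\[
\sum_{k\ {\rm even}}\widehat h(k)\frac{\gamma_k(T)}{\gamma_k},\qquad\sum_{k\ {\rm odd}}\widehat h(k)\frac{\gamma_k(T)}{\gamma_k}
\]
are bounded in $T$.

Consider the sum over $k\equiv j\pmod2$. Since $0\le\gamma_k(T)\le\gamma_k=\Gamma_k$, the first range in \eqref{eq:ranges} contributes at most $e^{o(n_j)}$. For large $j$ we may therefore apply Lemma~\ref{lem:step} with $n=n_j$, where $b_k=\widehat h(k)/\gamma_k$ for $k\equiv j\pmod2$ and $b_k=0$ otherwise. It gives
\[
T_N\le\sigma^{-14}T_{n_j},\qquad n_j\le N\le n_{j+1}.
\]
Since $j\le2\sigma^{-9}S(n_j)$, we get $\log T_N\le CS(N)$. Now \eqref{eq:gammaT}, \eqref{eq:basic} and the bound $\gamma_n\ge c^nm_n$ yield (c), contrary to the assumption. \hfill$\Box$

\section{Proof of Theorem~\ref{thm3}}

\subsection{Part 1.}
It suffices to treat $M=M^{(q)}$. For the weight $M^{(r)}$ we have $\ell_{2n}=O(\ell_n)$ and $S(n)=\log_{r+1}n+O(1)$. Therefore
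\[
m_n^{(r)}\le C^nm_n^{(r-1)}e^{nS(n)},\qquad r\ge2,
\]
while for $r=1$ condition (i) of Lemma~\ref{lem:inversion} holds with $a=1$.

Let $K_p$ be the kernel of Section~\ref{sec:kernel} built from $M^{(q+1-p)}$ with $a=1$. Starting with $F_0=f$ and applying case (ii) of Lemma~\ref{lem:inversion} repeatedly, we obtain functions $F_p\in C_0(M^{(q-p)};\mathbb R)$ for $1\le p<q$. Case (i) then gives an entire function $F_q$. At each stage, $\widehat F_p(n)=\widehat F_{p-1}(n)/\gamma_{p,n}$ and $F_{p-1}(y)=\int_0^\infty F_p(yt)\dd K_p(t)$, as required.

\subsection{Part 2.}
Here $S(n)=o(\log_{q+1}n)$, and $\ell_n\ge\log n$ for large $n$. Suppose that a $q$-step method sums the whole class at $x$. We claim that
\begin{equation}\label{eq:induction}
\frac1n\log^+|\gamma_{p,n}|=o(\log_{q+2-p}n),\qquad1\le p\le q .
\end{equation}
For $p=1$ this follows from Lemmas~\ref{lem:BS} and~\ref{lem:speed} with constant $\sigma$, as in Section~\ref{sec:nec}.

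Let $2\le p\le q$, and assume the claim for the smaller indices. Put $\lambda_n=\log_{q+2-p}n$, so that $\lambda_n\le\log_2n$ and $S(n)\le\log\lambda_n$ for large $n$. By the induction hypothesis, the numbers $c_n$ of Lemma~\ref{lem:BS} satisfy
\[
|c_n\gamma_{p,n}|=\frac{|x|^n}{|\gamma_{1,n}\cdots\gamma_{p-1,n}|}\ge\lambda_n^{-n/40}
\]
for large $n$. So Lemma~\ref{lem:speed} applies to $K_p$ with $\sigma_n=\lambda_n^{-1/20}$, and gives
\[
\frac1n\log^+|\gamma_{p,n}|\le\lambda_n^{1/2}\bigl(S(n)+1\bigr)+O(1)=o(\lambda_n).
\]
This proves \eqref{eq:induction}.

Summing over $p$, we get $\frac1n\log^+|\gamma_{1,n}\cdots\gamma_{q,n}|=o(\log_2n)$. But Lemma~\ref{lem:large}, applied to the products $\gamma_{1,n}\cdots\gamma_{q,n}$, shows that the left-hand side is at least $\frac1n\log m_n-O(1)\ge c\log_2n$. This contradiction completes the proof. \hfill$\Box$

\appendix
\section{Two positive methods that disagree}

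We use Mandelbrojt's device~\cite{Mandelbrojt} of splitting a function into two quasianalytic parts. By the Denjoy--Carleman theorem, the Carleman class with $\ell_n=\log^2(n+2)$ contains a $2\pi$-periodic function $\ph\not\equiv0$ that vanishes near the origin. Its Fourier coefficients are $O(e^{-2c|j|/\log^2|j|})$ for some $c>0$.

Put $\tau_k=2^{4^k}$, so that $\tau_{k+1}=\tau_k^4$. For $r=0,1$, let $f_r$ be the part of the Fourier series of $\ph$ with frequencies $e^{\tau_k}\le|j|<e^{\tau_{k+1}}$, $k\equiv r\pmod2$. The frequencies below $e^{\tau_0}$ are added to $f_0$. Fix $r$, and define a weight by
\[
\ell_n=\tau_{k+1}^3\qquad\text{for }e^{\tau_k/3}\le n<e^{\tau_{k+2}/3},\quad k\equiv r\pmod2,
\]
and by $\ell_n=1$ for the remaining small $n$. In this range of $n$,
\[
\log\ell_n=48\log\tau_{k-1},\qquad S(n)\ge\bigl(\tfrac13-o(1)\bigr)\frac{\tau_k}{\tau_{k-1}^3}=\bigl(\tfrac13-o(1)\bigr)\tau_{k-1}.
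\]
So (c) holds, although $\ell_n\asymp\log^{12}n$ along a subsequence.

Now let $e^{\tau_k/2}\le n<e^{\tau_{k+2}/2}$, with $k\equiv r\pmod 2$ large. Every frequency of $f_r$ satisfies $|j|<e^{\tau_{k+1}}$ or $|j|>n^2$. For $|j|\ge2$, the quantity $|j|^ne^{-c|j|/\log^2|j|}$ is at most $n!\,(\tau_{k+1}^2/c)^n$ in the first case, and at most $1$ in the second. Hence $|f_r^{(n)}|\le C^nn!\,\tau_{k+1}^{2n}$, while $m_n\ge\tau_{k+1}^{(3-o(1))n}$. Thus $f_r\in C_0(M;\mathbb R)$.

Since $f_0+f_1=\ph$, the functions $f_0$ and $-f_1$ are different and have the same Taylor series at the origin. By Theorem~\ref{thm1}, one positive moment method sums this series to $f_0$ on all of $\mathbb R$, and another sums it to $-f_1$.

\begin{thebibliography}{99}

\bibitem{Badalyan} G.~V.~Badalyan, \emph{Quasipower Series and Quasianalytic Classes of Functions}. Amer. Math. Soc., Providence, 2002.

\bibitem{Bang} T.~Bang, \emph{Om quasi-analytiske Funktioner}. Thesis, University of Copenhagen, 1946.

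\bibitem{Beurling} A.~Beurling, \emph{The Collected Works of Arne Beurling}, Vol.~1. Birkh\"auser, Boston, 1989, pp.~420--429.

\bibitem{Carleman} T.~Carleman, \emph{Les fonctions quasi analytiques}. Gauthier-Villars, Paris, 1926.

\bibitem{Dynkin} E.~M.~Dyn'kin, The pseudoanalytic extension. \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem{Ecalle} J.~\'Ecalle, \emph{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}. Hermann, Paris, 1992.

\bibitem{Hardy} G.~H.~Hardy, \emph{Divergent Series}. Clarendon Press, Oxford, 1949.

\bibitem{HW} I.~I.~Hirschman, D.~V.~Widder, \emph{The Convolution Transform}. Princeton Univ. Press, 1955.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators~I}. Springer, Berlin, 1983.

\bibitem{Kiro1} A.~Kiro, On Taylor coefficients of smooth functions. arXiv:1801.06804.

\bibitem{Kiro2} A.~Kiro, Moment summation methods and non-homogeneous Carleman classes. arXiv:2601.06812.

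\bibitem{KS} A.~Kiro, M.~Sodin, On functions $K$ and $E$ generated by a sequence of moments. arXiv:1608.07147.

\bibitem{Lindelof} E.~Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}. Gauthier-Villars, Paris, 1905.

\bibitem{Mandelbrojt} S.~Mandelbrojt, Sur les fonctions ind\'efiniment d\'erivables. \emph{Acta Math.} 72 (1940), 15--29.

\bibitem{Thilliez} V.~Thilliez, On quasianalytic local rings. \emph{Expo. Math.} 26 (2008), 1--23.

\end{thebibliography}

\end{document}
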